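\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
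\newcommand{\MMHS}{\mathrm{MMHS}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Multibananas in compact threefolds]{Multibananas in compact threefolds: Cohomological Donaldson--Thomas theory of semistable abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leigh computed the cohomological Donaldson--Thomas partition function of the local multibanana threefold of type $(r,1)$. We extend his formula to every period lattice, and then to compact threefolds. For every projective Calabi--Yau threefold with a semistable fibration in abelian surfaces over $\PP^1$, we determine the $\chi_y$-genus of the cohomological invariants in all fibre classes and for all orientations. The smooth fibres contribute an explicit factor which the numerical invariants do not see. For the banana manifold the answer is an infinite product refining Bryan's formula.
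\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomological Donaldson--Thomas invariants}

Let $X$ be a smooth quasi-projective complex threefold with a nowhere vanishing $3$-form. The Hilbert scheme $\Hilb(X)$ of proper subschemes of dimension at most one carries a d-critical structure \cite{PTVV,BBJ,Joy}, which we recall in Section~\ref{sec:invariance}. An \emph{orientation} is a square root of its virtual canonical bundle $K^{\mathrm{vir}}$. Orientations exist \cite[\S6]{NO}, and each of them determines a monodromic mixed Hodge module $\Phi$ on $\Hilb(X)$ \cite{BBDJS}. On a critical chart $(V,f)$ it is $\phi_f\QQ_V\otimes\LL^{-\dim V/2}$, twisted by the $\ZZ/2$-torsor which compares the orientation with $K_V$.

For a variety $Y$ mapping to $\Hilb(X)$ we write
\[
[Y,\Phi]:=\sum_k(-1)^k\,[H^k_c(Y,\Phi|_Y)]\in K(\MMHS),
\]
a class in the Grothendieck ring of monodromic mixed Hodge structures. This extends additively to constructible sets. The \emph{cohomological Donaldson--Thomas (DT) invariants} are the classes $[\Hilb^{\beta,n}(X),\Phi]$, where $\beta=[Z]$ and $n=\chi(\cO_Z)$.

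The \emph{$\chi_y$-genus} is the Hodge spectrum $\chi_y\colon K(\MMHS)\to\ZZ[y^{\QQ}]$. This ring homomorphism sends an ordinary mixed Hodge structure to $\sum_p\dim\mathrm{gr}_F^p\,y^p$, and it records monodromy eigenvalues in the fractional part of the exponent. We have $\chi_y(\LL^{1/2})=-y^{1/2}$, and putting $y=1$ gives the numerical DT invariants.

\subsection{Semistable abelian fibrations and multibananas}

\begin{defn}
A \emph{semistable abelian fibration} is a projective morphism $\pi\colon X\to B$ from a threefold $X$ as above to a smooth curve, whose general fibre is an abelian surface and whose fibres are reduced divisors with normal crossings. Components may cross themselves. A singular fibre has \emph{type III} if it has triple points, and \emph{type II} otherwise.
\end{defn}

Let $\Hilb_b\subset\Hilb(X)$ be the locus of subschemes supported set-theoretically on the fibre $X_b$. The \emph{local partition function} is
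\[
\sZ_b:=\sum_{\beta\in H_2(X_b,\ZZ)}\ \sum_{n\in\ZZ}\ [\Hilb^{\beta,n}_b,\Phi]\,Q^\beta q^n .
\]

Triangulate the plane by cutting each unit square along its antidiagonal. The cone over this triangulation defines a toric threefold $\cX$ with toric boundary $\cX_0$. A sublattice $\Lambda\subset\ZZ^2$ of finite index acts by translating the fan, and we allow this action to be twisted by elements of the torus. We call $X_b$ a \emph{multibanana of type $\Lambda$} if $X_b\cong\cX_0/\Lambda$. The lattice $r\ZZ\oplus s\ZZ$ gives type $(r,s)$ in the sense of \cite{KL,Lei}.

Every type occurs. Bryan's banana manifold $X_{\mathrm{ban}}=\mathrm{Bl}_{\mathrm{diag}}(S\times_{\PP^1}S)$, with $S$ a general rational elliptic surface, has twelve fibres of type $\ZZ^2$ \cite{Bry}. The \'etale cover $\cX_0/\Lambda$ of such a fibre extends over an \'etale neighbourhood in the base.

The double curves of a multibanana correspond to edges of the triangulation. For $c\in\ZZ^2/\Lambda$, let $\sA_c$, $\sB_c$ and $\sC_c$ be the curves given by the right side, the antidiagonal and the bottom side of the square with lower left corner $c$. We abbreviate $c+(m,0)$ to $c+m$, and $c+(0,1)$ to $c^+$. Linear equivalence on the toric components gives
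\begin{equation}\label{eq:hexagon}
\sA_{c^+}+\sB_{c^+}=\sA_c+\sB_{c+1}\quad\text{in }H_2(X_b,\ZZ).
\end{equation}

\subsection{Enumerative geometry of multibanana fibres}

Leigh \cite[Thm.~1.6]{Lei} treated type $(r,1)$ with Descombes' hyperbolic localisation formula \cite{Des}, and found the elliptic genera of the moduli spaces $\mathcal M(r,n)$ of framed sheaves on $\PP^2$. The quotient $\cX/\Lambda$ is a formal or analytic space defined near its central fibre, and the torus acts on nearby fibres by translations. The series produced by localisation is therefore the fibre-supported series $\sZ_b$, and we read his theorem in this way.

Our first result removes the restriction on the type. Put $u=q\LL^{1/2}$ and $v=q\LL^{-1/2}$, with $(uv)^{1/2}=q$. These differ by a sign from the variables of \cite{Lei}. Let $r$ be the least positive integer with $(r,0)\in\Lambda$, and let $rs$ be the index of $\Lambda$. Set
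\[
P_{c,m}:=\prod_{l=0}^{m-1}Q_{\sA_{c+l}}Q_{\sB_{c+l}},\qquad p:=P_{c,r}.
\]
By \eqref{eq:hexagon}, $p$ does not depend on $c$. Define
\[
\theta(w):=\prod_{k\ge0}(1-p^kw)(1-p^{k+1}w^{-1}),\qquad
\sM(w):=\prod_{i,j\ge1}\big(1-w\,u^{i-\frac12}v^{j-\frac12}\big)^{-1}.
\]
For a partition $\lambda$ let $a_\lambda(i,j)=\lambda_i-j$ and $l_\lambda(i,j)=\lambda'_j-i$. For two partitions put
\[
N_{\lambda\mu}:=\sum_{\square\in\lambda}u^{a_\lambda(\square)}v^{l_\mu(\square)+1}+\sum_{\square\in\mu}u^{-a_\mu(\square)-1}v^{-l_\lambda(\square)},\qquad
\Theta_{\lambda,\mu}(x):=\prod_{w\in N_{\lambda\mu}}\theta(xw),
\]
where the product runs over the $|\lambda|+|\mu|$ monomials of $N_{\lambda\mu}$.

\begin{thm}[\textbf{Multibananas of any type}]\label{thm:local}
Let $X_b$ be a multibanana of type $\Lambda$ in a semistable abelian fibration. For every orientation, the following identity holds with coefficients in $K(\MMHS)$:
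\[
\sZ_b=\sZ^{0}\sum_{(\gamma_c)}\ \prod_{c\in\ZZ^2/\Lambda}\big(-\LL^{-1/2}Q_{\sC_c}\big)^{|\gamma_c|}
\prod_{m=0}^{r-1}\frac{\Theta_{\gamma_c,\gamma_{c^++m}}\big(-\LL^{1/2}P_{c,m}Q_{\sB_{c+m}}\big)}{\Theta_{\gamma_c,\gamma_{c+m}}(P_{c,m})}.
\]
The sum runs over families of partitions indexed by $\ZZ^2/\Lambda$, and
\[
\sZ^{0}=\prod_{k\ge1}(1-p^k)^{-s}\prod_{c\in\ZZ^2/\Lambda}\ \prod_{m\ge0}
\frac{\sM(\LL^{1/2}P_{c,m})\,\sM(\LL^{-1/2}P_{c,m})}{\sM(-P_{c,m}Q_{\sB_{c+m}})\,\sM(-P_{c,m+1}/Q_{\sB_c})}.
\]
\end{thm}

\begin{rem}\label{rem:leigh}
Let $\Lambda=r\ZZ\oplus\ZZ$. Then the $\sB_c$ share one class, and so do the $\sC_c$. Put $\zeta=-\LL^{1/2}Q_\sB$ and $e_i=P_{0,i}$. Since $\theta(pw)=-w^{-1}\theta(w)$, a term with $\sum|\gamma_i|=n$ equals
\[
(Q_\sB Q_\sC)^n\,\zeta^{-rn}\prod_{i,j=0}^{r-1}\frac{\Theta_{\gamma_i,\gamma_j}(\zeta e_j/e_i)}{\Theta_{\gamma_i,\gamma_j}(e_j/e_i)}.
\]
These terms add up to $(Q_\sB Q_\sC)^n$ times the equivariant elliptic genus of $\mathcal M(r,n)$, as in \cite[Cor.~1.9]{Lei}.

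For general lattices, theta function sums of this kind are known in physics as refined topological vertex amplitudes \cite{HKLV,HI,BHIR}. What Theorem~\ref{thm:local} adds is their identification with DT invariants of an algebraic threefold. The torus acts algebraically only on infinitesimal neighbourhoods of $X_b$, so this requires an extension of Descombes' formula (Proposition~\ref{prop:cell}). That extension computes $\sZ_b$ for every fibre of type III (Corollary~\ref{cor:III}).
\end{rem}

\subsection{Compact threefolds}

Now let $\pi\colon X\to\PP^1$ be a semistable abelian fibration, so that $X$ is projective. Its partition function in fibre classes is
\[
\sZ_\pi(X):=\sum_{\pi_*\beta=0}\ \sum_{n\in\ZZ}\ [\Hilb^{\beta,n}(X),\Phi]\,Q^\beta q^n .
\]
The numerical version of this series was computed by Bryan for $X_{\mathrm{ban}}$ \cite{Bry}, and by Bryan and Pietromonaco for the banana nano-manifolds \cite{BP}. In those cases it is the product of the contributions of the singular fibres. For K3 fibrations, a Hodge-theoretic refinement of the fibre class invariants was proposed by Katz, Klemm and Pandharipande \cite{KKP}.

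Let $\cA$ be the abelian scheme which acts by translations on the smooth fibres of $\pi$. For an elliptic subscheme $E\subset\cA$, the quotients of the smooth fibres by $E$ compactify to a relatively minimal elliptic surface $\overline S_E\to\PP^1$. We put $e_E:=\chi(\cO_{\overline S_E})$, and we write $[E]\in H_2(X,\ZZ)$ for the class of an orbit of $E$.

\begin{thm}[\textbf{Main Theorem}]\label{thm:main}
Let $\pi\colon X\to\PP^1$ be a semistable abelian fibration. For every orientation,
\[
\chi_y\,\sZ_\pi(X)=\prod_{b}\chi_y\,\sZ_b\ \cdot\ \prod_{D}\prod_{m\ge1}\frac1{1-Q^{m[D]}}\ \cdot\
\prod_{E}\prod_{m\ge1}\left(\frac{(1-Q^{m[E]})^2}{(1-yQ^{m[E]})(1-y^{-1}Q^{m[E]})}\right)^{e_E}.
\]
Here $b$ runs over the fibres of type III, $D$ over the double curves of the fibres of type II, and $E$ over the elliptic subschemes of $\cA$. The series $\sZ_b$ is given by Corollary~\ref{cor:III}, and by Theorem~\ref{thm:local} when $X_b$ is a multibanana.
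\end{thm}

The fibration need not have a section, and $X$ need not be simply connected. The last product comes from the smooth fibres, and it equals $1$ at $y=1$. If $\pi$ has a fibre of type III, then all $e_E$ equal $1$ (see Section~\ref{sec:final}).

As a check, take the product of an elliptic K3 surface with $24$ nodal fibres and an elliptic curve $E$. In the classes $m[E]$ the exponents combine to $24+2(y-2+y^{-1})=2y+20+2y^{-1}$. This gives G\"ottsche's formula for the Hilbert schemes of points of the K3 surface.

For the banana manifold the whole answer is a product. Its fibre classes are the combinations $d=(d_1,d_2,d_3)$ of the three banana curves. Put $|d|=d_1+d_2+d_3$ and $\|d\|=2\sum_{i<j}d_id_j-\sum_id_i^2$. Define integers $\mathsf c(a,i,j)$ by the following expansion in increasing powers of $p,u,v$:
\begin{equation}\label{eq:jacobi}
\frac{\theta(wq)\,\theta(wq^{-1})}{\LL^{1/2}\,w\,\theta(u^{-1})\,\theta(v)}=\sum_{n\ge0,\ l\in\ZZ}\ \sum_{i,j\in\frac12\ZZ}\mathsf c(4n-l^2,i,j)\,p^nw^lu^iv^j .
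\end{equation}
By \cite[Lem.~3.8]{Lei} the coefficients depend on $(n,l)$ only through $4n-l^2$, and they vanish when $4n-l^2<-1$.

\begin{cor}[\textbf{Product formula for the banana manifold}]\label{cor:ban}
With $\LL^{1/2}$ replaced by $-y^{1/2}$ in $u$ and $v$,
\[
\chi_y\,\sZ_\pi(X_{\mathrm{ban}})=\prod_{\substack{d\ge0,\ i,j\\(d,i,j)\neq0}}\big(1-(-1)^{|d|}Q^du^iv^j\big)^{-12\,\mathsf c(\|d\|,i,j)}
\prod_{\substack{d\ge0,\ d\ne0\\ \|d\|=0}}\frac{(1-Q^d)^2}{(1-yQ^d)(1-y^{-1}Q^d)} .
\]
\end{cor}

\begin{rem}
In the compact case we determine the $\chi_y$-genus and not the full class in $K(\MMHS)$. Some specialisation is necessary for a formula of the above shape. Indeed, the coefficient of $q$ in $\sZ_\pi(X)$ is $\LL^{-3/2}[X]$ for the orientation $K_X$. Since $h^{3,0}(X)=1$, this is not a Laurent polynomial in $\LL^{1/2}$. We make no claim about the remaining Hodge numbers.
\end{rem}

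\subsection{Structure of the article}
\begin{itemize}
\item[-] Section~\ref{sec:singular} computes the contribution of an attracting cell at a singular fibre. We let jets of translations act on thickened fibres, an idea taken from Bryan's numerical computation \cite{Bry}.
\item[-] Section~\ref{sec:vertex} evaluates the resulting vertex sum and proves Theorem~\ref{thm:local}.
\item[-] Section~\ref{sec:compact} treats the smooth fibres and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:ban}. A family of elliptic curves has Euler characteristic zero, but its $\chi_y$-genus can be non-zero and can change under a $\ZZ/2$-twist. So we must control both the Hodge bundles and the orientation.
\end{itemize}

\section{Computation of cohomological DT theory at a singular fibre}\label{sec:singular}

In this section $\pi\colon X\to B$ is any semistable abelian fibration.

\subsection{Translations}

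The local monodromies of $\pi$ are unipotent. Hence the identity component $G\to B$ of the N\'eron model of $\cA$ is semi-abelian. Let $T_b\subset G_b$ be the maximal torus. The next lemma belongs to the standard theory of Kulikov models, and we include its short proof.

\begin{lem}\label{lem:action}
The action of $\cA$ extends to an action of $G$ on $X$ whose local sections preserve the $3$-form. It identifies $\pi^*\Lie G$ with the sheaf $T_{X/B}(-\log)$ of vertical logarithmic vector fields. Moreover:
\begin{enumerate}
\item In type II, $\dim T_b=1$. The double curves are disjoint elliptic curves, and each is an orbit of $G_b$.
\item In type III, $G_b=T_b$. The fixed points are the triple points, and the closures of the one-dimensional orbits are the double curves.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Ste}, $\pi_*\Omega^i_{X/B}(\log)$ is the piece $F^i$ of the canonical extension of $R^i\pi_*\CC$. So $\EE:=\pi_*\Omega^1_{X/B}(\log)$ is dual to $\Lie G$, and $\Lambda^2\EE=\pi_*\omega_{X/B}$. As $\omega_{X/B}=\pi^*K_B^{-1}$, the evaluation map $\pi^*\EE\to\Omega^1_{X/B}(\log)$ has invertible determinant. It is therefore an isomorphism.

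The vector fields in $\Lie G$ integrate to a holomorphic action, because $\pi$ is proper. The kernel of $\exp\colon\Lie G\to G$ is \'etale over $B$, so it acts trivially by continuity. The resulting map $G\times_BX\to X$ is holomorphic and rational, hence regular. Translations preserve the $3$-form on the union of the smooth fibres, hence everywhere.

The orbits of $G_b$ are now the connected components of the loci where $X_b$ has exactly $k$ branches. At such a point the Lie algebra of the stabiliser has dimension $k-1$, and it acts faithfully on the tangent space of $X$. So the identity component of the stabiliser is affine, and it is a torus of dimension $k-1$. A closed orbit is proper, so its stabiliser contains $T_b$. This gives (1) and (2).
\end{proof}

A subscheme $Z$ supported in fibres is a disjoint union of \emph{clusters} $Z_b$, one for each fibre that it meets. Fix a Hilbert polynomial, and choose $N$ so large that each cluster lies in the thickened fibre over $\cO_{B,b}/\mathfrak m_b^N$. The jet group
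\[
\cG_b:=G(\cO_{B,b}/\mathfrak m_b^N)
\]
acts on the clusters at $b$. It is a connected commutative extension of $G_b$ by a unipotent group, so $T_b$ lifts uniquely to $\cG_b$. These lifts are compatible as $N$ grows, and thus $T_b$ acts on the formal completion of $X$ along $X_b$. As $b$ varies, the $\cG_b$ form a smooth group scheme over $B$.

\subsection{Analysis of the fixed subschemes}

Call a cluster in a singular fibre \emph{monomial} if its ideal is \'etale locally generated by monomials in the equations of the branches of the fibre. In type II such a cluster is given by one partition for each double curve. In type III it is given by partitions on the double curves and compatible 3D partitions at the triple points, as in \cite{MNOP}.

For a non-empty cluster in a smooth fibre, consider the image of its stabiliser under $\cG_b\to\cA_b$. We call the identity component of this image the \emph{type} of the cluster. It is $0$ or an elliptic curve, because it preserves the support.

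\begin{lem}\label{lem:fixed}
Let $Z$ be a cluster at $b$, with ideal $I$.
\begin{enumerate}
\item Let $X_b$ be smooth and $E\subset\cA$ an elliptic subscheme. A non-empty $Z$ has type $E_b$ if and only if it is pulled back from the quotient by $E$.
\item Let $X_b$ be singular. Then $Z$ is monomial if and only if its stabiliser surjects onto $G_b$, and in that case $Z$ is fixed by $\cG_b$.
\item If $Z$ is monomial, then $T_Z\Hilb(X)$ has no non-zero $T_b$-invariant vector.
\item If $Z$ is monomial and $X_b$ has type II, then the $T_b$-module $T_Z\Hilb(X)$ is self-dual and $\chi(\cO_Z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The Lie algebra of the stabiliser consists of the vector fields that preserve $I$. It is therefore an $\cO_{B,b}$-submodule of $\Lie G\otimes\cO_{B,b}/\mathfrak m_b^N$.

(1) Suppose $Z$ has type $E_b$. The identity component of the stabiliser has unipotent image in the jet group of $\cA/E$, so the kernel of this map still surjects onto $E_b$. Thus $I$ is preserved by a generator of $\Lie E$, and it descends to the quotient. The converse is clear.

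(2) If the stabiliser surjects onto $G_b$, Nakayama's lemma shows that $I$ is preserved by $\Lie G$, hence by $T_{X/B}(-\log)$. Choose coordinates in which $\pi$ is $t=x_1\cdots x_k$. Then $I$ is preserved by $x_i\partial_i-x_j\partial_j$ for $i,j\le k$ and by $\partial_i$ for $i>k$. So it is generated by products of a monomial in $x_1,\dots,x_k$ with a function of $t$, and it is monomial. Conversely, a monomial ideal is preserved by every logarithmic vector field.

(3) The tangent space is $H^0(\mathcal N)$, where $\mathcal N=\mathcal Hom(I,\cO_Z)$. In type II, $\mathcal N$ is locally modelled on the tangent space of a Hilbert scheme of points of $\CC^2$ at a monomial ideal. Its weights are non-zero multiples of hook lengths.

In type III we argue as in \cite[Lem.~4.1]{BF}. A section of $\mathcal N$ is determined by its expansions at the triple points. There an invariant section is a sum of homomorphisms $\varphi$ of multidegrees $(k,k,k)$. If $k\ge0$, then $\varphi=0$. Suppose $k<0$ and $\varphi\ne0$. Among the monomials $m\in I$ with $\varphi(m)\neq0$, take one with the least exponent of $x_1$, and put $m'=m(x_1x_2x_3)^k$. Minimality gives $m/x_1\notin I$. Since $m'x_2x_3$ divides $m/x_1$, it is not in $I$, and so $\varphi(mx_2x_3)\ne0$. Iterating, we find $m'(x_2x_3)^j\notin I$ for all $j$. This contradicts $\dim Z\le1$.

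(4) Here $R\mathcal Hom(I,I)_0=\mathcal N[-1]$, so $H^1(\mathcal N)$ is dual to $H^0(\mathcal N)$ by Serre duality. Filter $\mathcal N$ by the powers of the ideal of the double locus. The weight spaces of the graded pieces are translation invariant bundles on elliptic curves, so they have Euler characteristic zero. Hence $H^0(\mathcal N)\cong H^1(\mathcal N)$ as $T_b$-modules. The same filtration on $\cO_Z$ gives $\chi(\cO_Z)=0$.
\end{proof}

\subsection{Invariance of the DT sheaf}\label{sec:invariance}

We recall the d-critical structure $\mathfrak s$ in a form which shows that it is local on $X$. Let $\mathbf P$ be the derived stack of perfect complexes of rank one with trivialised determinant. It inherits a closed $2$-form $\omega$ of degree $2$ from \cite[Thm.~2.12]{PTVV}. The line bundles form an open substack $o\cong\operatorname{Spec}\CC$ of $\mathbf P$.

An $S$-point of the derived Hilbert scheme is a map $X\times S\to\mathbf P$ whose fibres are ideal sheaves, and which lands in $o$ outside a closed set $\mathcal Z$ proper over $S$. The space of closed $2$-forms on $o$ is contractible. So the pull-back of $\omega$ lifts canonically to a closed form with supports in $\mathcal Z$. We integrate it along $X$ against the $3$-form, using the trace map for proper supports. The result is non-degenerate by Serre duality. For projective $X$ it is the $(-1)$-shifted symplectic form of \cite{PTVV}, because the trace with supports factors through the ordinary trace. Its truncation \cite[Thm.~6.6]{BBJ} is $\mathfrak s$.

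\begin{lem}\label{lem:etale}
Let $h\colon X'\to X$ be an \'etale map compatible with the $3$-forms. On the open set of subschemes which $h$ embeds in $X$, the map $h_*\colon\Hilb(X')\to\Hilb(X)$ is \'etale and pulls back $\mathfrak s$ to $\mathfrak s$. In particular, disjoint union of subschemes pulls back $\mathfrak s$ to $\mathfrak s\boxplus\mathfrak s$.
\end{lem}

\begin{proof}
Let $\mathcal Z'$ be the support of a family, with image $\mathcal Z$. Remove $h^{-1}(\mathcal Z)\setminus\mathcal Z'$ from $X'\times S$. What remains, together with the complement of $\mathcal Z$, is an elementary Nisnevich cover of $X\times S$. Maps to $\mathbf P$ which land in $o$ off the support satisfy excision for this cover. So do closed forms with supports, compatibly with the trace. For the last claim take $X'=X\sqcup X$.
\end{proof}

\begin{cor}\label{cor:invariance}
\leavevmode
\begin{enumerate}
\item Translating a cluster by a formal section of $G$ induces an isomorphism between completed local rings of $\Hilb(X)$ which preserves $\mathfrak s$.
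\item Let $Y$ be a variety parametrising subschemes supported in fibres. Suppose that a group, or a group scheme, of jets of sections of $G$ acts on $Y$ by translating some of the clusters. Then $Y$ has an invariant stratification by smooth varieties on which the cohomology sheaves of $\Phi$ are local systems.
\end{enumerate}
\end{cor}

\begin{proof}
Since $G$ is smooth, a formal section agrees to any given order with a section over an \'etale neighbourhood. The latter preserves $\mathfrak s$ by Lemma~\ref{lem:etale}. If $J$ is the ideal of $\Hilb(X)$ in a smooth chart $V$, then $\mathfrak s$ is a section of $\cO_V/J^2$ \cite{Joy}. So it is determined by its restrictions to Artinian subschemes, and (1) follows.

Every jet is also the jet of a holomorphic section. By (1), such a section induces an isomorphism of analytic d-critical germs. Hence it preserves the perverse sheaf underlying $\Phi$ up to local isomorphism \cite{BBDJS}. The dense open set where $Y$ is smooth and the cohomology sheaves are local systems is therefore invariant. Repeat the argument on its complement.
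\end{proof}

\subsection{Hyperbolic localisation for a formal torus action}

Let $P$ be the projective scheme of subschemes of the thickened singular fibres with a given Hilbert polynomial. Choose a generic cocharacter $\sigma\colon\CC^*\to\prod_bT_b$. It has the same fixed points on $P$ as the whole torus. By Lemma~\ref{lem:fixed}(3), it has no zero weight on $T_z\Hilb(X)$ when $z$ is monomial. Let $\Ind(z)$ be the number of positive weights minus the number of negative weights on this space.

By \cite{Dri}, the attractor $P^+$ is affine over the fixed scheme, and $P^+\to P$ is a bijective monomorphism. For a monomial $z$, let $Y_z$ be the fibre of $P^+$ over $z$. It is an affine cone with vertex $z$. Its completion at $z$ is cut out in that of $P$ by the repelling coordinates.

We use the following two results.

\begin{thm}[\cite{Des}, for one critical chart]\label{thm:des}
Let $\CC^*$ act on a smooth affine variety $V$ with a single fixed point, where it has $d_+$ positive and $d_-$ negative weights. Let $f$ be an invariant function vanishing there, and let $V^+$ be the attracting set. Then $H_c(V^+,\phi_f\QQ_V)\otimes\LL^{-\dim V/2}\cong\LL^{(d_+-d_-)/2}$.
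\end{thm}

\begin{thm}[Nested approximation, \cite{Pop}, {\cite[Thm.~5.8]{Ron}}]\label{thm:nested}
Let $w$ and $x$ be two tuples of variables. Suppose a finite system of polynomial equations over $\CC[w,x]$ has a solution in $\CC[[w,x]]$, some of whose components lie in $\CC[[w]]$. Then it has a solution in algebraic power series which agrees with the given one to any prescribed order, and in which the same components depend on $w$ alone.
\end{thm}

\begin{prop}\label{prop:cell}
For every monomial $z$ and every orientation, $[Y_z,\Phi]=\LL^{\Ind(z)/2}$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to the germ.} By Corollary~\ref{cor:invariance}(2), the cohomology sheaves of $\Phi|_{Y_z}$ are locally constant along the $\CC^*$-orbits. Let $i$ be the inclusion of the vertex. By the contraction principle \cite[Prop.~3.7.5]{KS}, the natural map
\begin{equation}\label{eq:contract}
i^!(\Phi|_{Y_z})\longrightarrow H_c(Y_z,\Phi)
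\end{equation}
is an isomorphism. It respects the monodromic mixed Hodge structures. Its source depends only on an \'etale neighbourhood of $z$, and not on the orientation.

\emph{Step 2: an invariant formal chart.} Take a critical chart $(V,f)$ at $z$ with $\dim V=\dim T_z\Hilb(X)$, so that $f\in\mathfrak m^3$. Let $J$ be the Jacobian ideal. The cocharacter $\sigma$ acts on the completed local ring of $\Hilb(X)$ at $z$. Lift homogeneous generators of this ring to formal coordinates $x=(x_+,x_-)$ on $V$, where $x_+$ are attracting and $x_-$ are repelling. Then $J$ is homogeneous, and the class of $f$ modulo $J^2$ is invariant by Corollary~\ref{cor:invariance}(1). So the weight zero part $f_0$ of $f$ satisfies $f_0-f\in J^2$.

Write $f_0-f=\nabla f^{\,t}\,\alpha\,\nabla f$ for a matrix $\alpha$. For any matrix $\xi$, Taylor's formula gives
\[
f(x+\xi\,\nabla f)=f+\nabla f^{\,t}\,(\xi+\xi^tH\xi)\,\nabla f,
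\]
where $H=H(x,\xi\nabla f)$ has entries in $\mathfrak m$. We can solve $\xi+\xi^tH\xi=\alpha$ by iteration; this is Tougeron's argument. We obtain a formal isomorphism $\psi$, equal to the identity modulo $J$, with $f\circ\psi=f_0$.

For $k\gg0$, consider the morphism $Z\mapsto\sum_b\chi(\cO_{Z_b}(k))\,[b]$ to a symmetric power of $B$. Near $z$, the set underlying $P$ is a fibre of this morphism. Translations preserve the morphism, so $P$ is cut out, up to nilpotents, by invariant functions. An invariant series without constant term lies in $(x_-)$. Consequently
\begin{equation}\label{eq:germ}
\psi^{-1}(Y_z)=\Crit(f\circ\psi)\cap\{x_-=0\}\quad\text{up to nilpotents.}
\end{equation}

\emph{Step 3: algebraisation.} The map $Y_z\to\Hilb(X)$ is unramified. After replacing $V$ by an affine \'etale neighbourhood, the germ of $Y_z$ is thus defined by a radical ideal $\mathfrak a\supset J$. Let $m_1(x),\dots,m_h(x)$ generate the non-constant invariant monomials, and write $f_0=g(m(x))$ with $g\in\CC[[w_1,\dots,w_h]]$. For some integer $e$ we have
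\[
f\circ\psi-g(w)\in\big(w_j-m_j(x)\big)_j,\qquad (x_-)\subset\psi^*\mathfrak a,\qquad(\psi^*\mathfrak a)^e\subset\psi^*J+(x_-).
\]
Together with the equations of $V$, these conditions form a finite polynomial system. Its unknowns are $g$, the components of $\psi$, and the coefficients which express the ideal memberships. Apply Theorem~\ref{thm:nested}, keeping $g$ a function of $w$, and then substitute $w=m(x)$. (A similar use of nested approximation appears in \cite{FQS}.) We obtain an algebraic \'etale germ $\psi$ and an algebraic series $g$ such that $f\circ\psi=g\circ m$ and \eqref{eq:germ} holds.

The series $g$ is a regular function on an affine \'etale neighbourhood $W$ of $0\in\mathbb A^h$, which we take to have one point over $0$. So $g\circ m$ is an invariant function on $V'=\mathbb A^{\dim V}\times_{\mathbb A^h}W$, and the attracting set of $V'$ is $\{x_-=0\}$. By \eqref{eq:germ}, the source of \eqref{eq:contract} is the corresponding costalk for $(V',g\circ m)$. The contraction principle on $V'$ and Theorem~\ref{thm:des} identify it with $\LL^{\Ind(z)/2}$.
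\end{proof}

In type III every $T_b$-fixed cluster is monomial, by Lemma~\ref{lem:fixed}(2). So the cells $Y_z$ partition $\Hilb_b$, and we obtain the following.

\begin{cor}\label{cor:III}
For every fibre of type III and every orientation,
\[
\sZ_b=\sum_{z\ \mathrm{monomial}}\LL^{\Ind(z)/2}\,Q^{[z]}\,q^{\chi(\cO_z)} .
\]
Each coefficient may be computed with any cocharacter which is generic for it.
\end{cor}

The index is given by the usual vertex and edge combinatorics. By Serre duality it is the signed number of positive weights in $\Ext^1(I,I)_0-\Ext^2(I,I)_0$. The cohomology sheaves of $R\mathcal Hom(I,I)_0$ are $T_b$-equivariant and supported on the double locus. Localisation in K-theory therefore writes this character as a sum over the triple points of the same terms as in the toric case \cite[\S4]{MNOP}. The same holds for $\chi(\cO_z)$.

\section{Vertex calculations}\label{sec:vertex}

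\subsection{The refined vertex}

Let $X_b$ be a multibanana of type $\Lambda$. Let $\Delta_c$ and $\nabla_c$ be the triangles above and below the edge $\sC_c$. A horizontal strip of the triangulation reads
\[
\cdots\quad\Delta_c\ \overset{\sB_c}{\text{------}}\ \nabla_{c^+}\ \overset{\sA_c}{\text{------}}\ \Delta_{c+1}\quad\cdots
\]
There are $s$ strips modulo $\Lambda$, and each closes up after $2r$ triangles. Choose $\sigma$ so that its weights at $\Delta_c$ along $\sB_c$ and $\sC_c$ satisfy $w_\sB\gg w_\sC>0$. For a partition $\gamma$ put
\[
\bx_\gamma=\big(u^{n-\frac12}v^{-\gamma'_n}\big)_{n\ge1},\qquad\by_\gamma=\big(u^{-\gamma_n}v^{n-\frac12}\big)_{n\ge1},
\]
and write $a,l$ for arm and leg lengths in $\gamma$.

For such a cocharacter, the sum over 3D partitions is the refined topological vertex \cite[\S8]{NO}. We use the formulas of \cite[Props.~4.2, 4.6]{Arb}, as specialised to this triangulation in \cite[\S2.2]{Lei}. After cancelling the monomials on the $\sA$- and $\sB$-edges against the framing factors, they say the following. Fix the partitions on all edges, with $\gamma=\gamma_c$ on $\sC_c$. Then the sum of $\LL^{\Ind(z)/2}q^{\chi(\cO_z)}$ is the product over $c$ of the factors
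\begin{align*}
\Delta_c:&\quad\frac{\sM(\LL^{1/2})}{\prod_{\square\in\gamma}(1-u^{a+1}v^{l})}\sum_\eta\LL^{-|\eta|/2}\,s_{\mu'/\eta}(\by_\gamma)\,s_{\nu/\eta}(\bx_\gamma),\\
\nabla_c:&\quad\frac{\sM(\LL^{-1/2})}{\prod_{\square\in\gamma}(1-u^{a}v^{l+1})}\sum_\eta\LL^{|\eta|/2}\,s_{\mu'/\eta}(\by_\gamma)\,s_{\nu/\eta}(\bx_\gamma),\\
\sC_c:&\quad\prod_{\square\in\gamma}u^{a+\frac12}v^{l+\frac12}.
\end{align*}
In the first two lines, $\mu$ and $\nu$ are the partitions on the left and right sides of the triangle in question. Apart from the Schur functions, the three factors multiply to
\begin{equation}\label{eq:edge}
\sM(\LL^{1/2})\,\sM(\LL^{-1/2})\,(-\LL^{-1/2})^{|\gamma|}\prod_{w\in N_{\gamma\gamma}}(1-w)^{-1}.
\end{equation}

\subsection{Trace expression for a strip}

Number the triangles of a strip from left to right by $k\in\ZZ$. Let $\bx_k,\by_k$ be the alphabets of the $k$-th triangle, and $Q_k$ the variable of its right side. Put $\kappa_k=\LL^{-1/2}$ if it is a $\Delta$, and $\kappa_k=\LL^{1/2}$ if it is a $\nabla$. For $k<l$ put $Q_{kl}=Q_k\kappa_{k+1}Q_{k+1}\cdots\kappa_{l-1}Q_{l-1}$.

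\begin{lem}\label{lem:trace}
Weight a partition $\nu$ on the $k$-th side by $Q_k^{|\nu|}$. Then the Schur function factors of the strip, summed over all such partitions, give
\[
\prod_{n\ge1}(1-p^n)^{-1}\ \prod_{k=1}^{2r}\ \prod_{l>k}\ \prod_{i,j}\big(1-\varepsilon\,Q_{kl}\,\bx_{k,i}\,\by_{l,j}\big)^{-\varepsilon},\qquad\varepsilon=(-1)^{l-k}.
\]
\end{lem}

\begin{proof}
We follow the method of \cite[\S5]{BKY}. On the space with basis the partitions, define
\[
\Gamma_-(\bx)|\eta\rangle=\sum_\nu s_{\nu/\eta}(\bx)|\nu\rangle,\qquad\Gamma_+(\by)|\mu\rangle=\sum_\eta s_{\mu/\eta}(\by)|\eta\rangle,
\]
as well as $H|\mu\rangle=|\mu|\,|\mu\rangle$ and $\tau|\mu\rangle=|\mu'\rangle$. The sum is the trace of $O_{2r}\cdots O_1$, where $O_k=\tau\,Q_k^H\,\Gamma_-(\bx_k)\,\kappa_k^H\,\Gamma_+(\by_k)$.

Move each $\Gamma_-$ to the left, repeatedly around the trace. Passing $Q^H$ multiplies its argument by $Q$. Passing $\tau$ exchanges $\Gamma_-$ with $\tau\Gamma_-\tau$. By the Cauchy identities, passing $\Gamma_+(\by)$ produces $\prod(1-\bx_i\by_j)^{-1}$ for $\Gamma_-(\bx)$, and $\prod(1+\bx_i\by_j)$ for $\tau\Gamma_-(\bx)\tau$.

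A full turn multiplies the argument by $p$, so the operators $\Gamma_-$ tend to the identity. The remaining operator is triangular with diagonal $p^H$, and its trace is $\prod(1-p^n)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Write a bar for the inversion of $u$ and $v$. By \cite[Lem.~3.1]{Lei}, which derives from \cite{NY}, and by the definition of $N_{\lambda\mu}$,
\begin{equation}\label{eq:NY}
\sum_{i,j}\bx_{\lambda,i}\,\by_{\mu,j}=\sum_{i,j}u^{i-\frac12}v^{j-\frac12}+\LL^{1/2}N_{\lambda\mu},\qquad\overline{N}_{\lambda\mu}=\LL\,N_{\mu\lambda}.
\end{equation}
The ordered pairs of triangles in Lemma~\ref{lem:trace} are of four kinds. Their weights $Q_{kl}$ are as follows, where the second uses \eqref{eq:hexagon}:
\[
\begin{array}{llll}
(\Delta_c,\Delta_{c+m}),\ m\ge1: & \LL^{1/2}P_{c,m}, &\quad(\nabla_c,\nabla_{c+m}),\ m\ge1: & \LL^{-1/2}P_{c,m},\\[2pt]
(\Delta_c,\nabla_{c^++m}),\ m\ge0: & P_{c,m}Q_{\sB_{c+m}}, &\quad(\nabla_{c^+},\Delta_{c+m+1}),\ m\ge0: & P_{c,m+1}/Q_{\sB_c}.
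\end{array}
\]
The infinite sum on the right of \eqref{eq:NY} contributes a factor $\sM(\varepsilon Q_{kl})^{\varepsilon}$ for each pair. Together with the factors $\sM$ in \eqref{eq:edge} and the $s$ factors $\prod(1-p^n)^{-1}$, these give $\sZ^0$.

It remains to collect the finite products. Fix $c$ and $0\le m<r$.

Put $x=-\LL^{1/2}P_{c,m}Q_{\sB_{c+m}}$, and let $w$ run over $N_{\gamma_c\gamma_{c^++m}}$. For $k\ge0$ the pair $(\Delta_c,\nabla_{c^++m+kr})$ contributes $\prod_w(1-p^kxw)$. For $k\ge1$ the pair $(\nabla_{c^++m-kr},\Delta_c)$ contributes $\prod_w(1-p^k(xw)^{-1})$, by the second identity in \eqref{eq:NY}. The product over $k$ is the numerator in the theorem.

Now put $x=P_{c,m}$, and let $w$ run over $N_{\gamma_c\gamma_{c+m}}$. For $k\ge0$ and $m+kr>0$ the pair $(\nabla_c,\nabla_{c+m+kr})$ contributes $\prod_w(1-p^kxw)^{-1}$. The missing factor with $m=k=0$ is supplied by \eqref{eq:edge}. For $k\ge1$ the pair $(\Delta_{c+m},\Delta_{c+kr})$ contributes $\prod_w(1-p^k(xw)^{-1})^{-1}$. The product over $k$ gives the denominator.

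Every pair has been used exactly once modulo $\Lambda$. The theorem now follows from Corollary~\ref{cor:III}.\qed

\section{Computation for compact threefolds}\label{sec:compact}

From now on $B=\PP^1$. The class of an elliptic curve in the geometric generic fibre of $\cA$ has a finite monodromy orbit. A unipotent transformation fixes every vector with a finite orbit, and the local monodromies generate the monodromy group. So every such curve comes from an elliptic subscheme of $\cA$.

Fix $(\beta,n)$. Elliptic subgroups of bounded degree in the fibres of $\cA$ form a scheme which is quasi-finite over $B$. We can therefore choose a dense open set $U\subset B$ of smooth fibres, over which the type of each cluster is $E_b$, for $E=0$ or for one of finitely many elliptic subschemes $E$.

For each such $E$, let $\cV_E$ be the variation $H^1(\cA/E)$ and let $\EE_E$ be its extended Hodge bundle on $B$. Hodge bundles are nef, so on $\PP^1$ they are globally generated. The bundle $\EE_0$ has rank two. For elliptic $E$, the bundle $\EE_E$ is a line bundle of degree $e_E$.

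\subsection{Two lemmas on the $\chi_y$-genus}

Put $\lambda_t(\cV)=\sum_it^i\Lambda^i\cV$. The variations below come from monodromic mixed Hodge modules, so they carry an automorphism of finite order. All arguments are equivariant for it, and we omit it from the notation.

The first lemma refines the stratification by orbits used in \cite{Bry}.

\begin{lem}\label{lem:orbits}
Let $\mathcal H\to C$ be a smooth commutative group scheme with connected fibres, acting on a variety $Y\to C$. Let $\cW$ be an admissible variation of mixed Hodge structure on $Y$. Then $[Y,\cW]$ is an integral combination of classes $[R,\cW'\otimes\lambda_{-1}(\cV)]$. Here $R\to C$ is a smooth variety parametrising orbits, $\cW'$ is a polarisable variation, and $\cV$ is $H^1$ of the maximal abelian quotient of $\mathcal H/\mathrm{Stab}$.
\end{lem}

\begin{proof}
We use Noetherian induction and Rosenlicht's theorem on generic quotients. So we may assume that $Y\to R$ is a topologically locally trivial torsor under $\mathcal H_R/\mathrm{Stab}$ with smooth base, and that this group scheme is an extension of an abelian scheme by an affine one. We may also assume that $\cW$ is pure and simple. Its restriction to a fibre is semisimple, and the fibrewise invariants form a subvariation.

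Suppose this subvariation is zero. Then on each fibre $\cW_\CC$ is a sum of non-trivial local systems of rank one. A fibre has the homotopy type of a compact torus, so their cohomology vanishes. By duality the same is true with compact supports.

Otherwise $\cW$ is pulled back from $R$. The class of the compactly supported cohomology of the fibres is $\lambda_{-1}(\cV)$ times that of the affine part, and we conclude by the projection formula.
\end{proof}

For the second lemma, take $E_1,\dots,E_k$ as above, with repetitions allowed. Let $\Gamma$ be a group of permutations of $\{1,\dots,k\}$ which preserves $i\mapsto E_i$. Put $\cV=\bigoplus\mathrm{pr}_i^*\cV_{E_i}$ on $U^k$ and $\EE=\bigoplus\mathrm{pr}_i^*\EE_{E_i}$ on $B^k$. Choose a section of each $\EE_E$, with zero set $D_E$. These sections give a $\Gamma$-invariant section of $\EE$. Its Koszul complex $\mathcal K$ is equivariant, and it is exact outside $\prod_iD_{E_i}$.

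\begin{lem}\label{lem:hodge}
Let $R$ be a smooth quasi-projective $\Gamma$-variety over $U^k$, and $\cW$ an equivariant polarisable variation on $R$. Let $f\colon\overline R\to B^k$ be a smooth equivariant compactification with simple normal crossings boundary. Let $\overline\cW$ be the Deligne extension with residue eigenvalues in $(0,1]$. Then
\[
\chi_y\,H_c\big(R,\cW\otimes\lambda_{-1}(\cV)\big)^\Gamma=\sum_py^p\,\chi\Big(\overline R,\ \mathrm{gr}_F^p\overline\cW\otimes\lambda_{-y}\big(\Omega^1_{\overline R}(\log)\oplus f^*\EE\big)\otimes f^*\mathcal K\Big)^\Gamma .
\]
In particular, the left side vanishes if some $E_i$ is $0$, or is elliptic with $e_{E_i}=0$.
\end{lem}

\begin{proof}
The Hodge filtration on $H_c(R,\cW\otimes\Lambda^i\cV)$ is computed by the logarithmic de Rham complex of the Deligne extension with residue eigenvalues in $(0,1]$ \cite[\S3.11]{Sai}. As $\cV$ has unipotent local monodromy, this extension is the filtered bundle $\overline\cW\otimes\Lambda^if^*\overline\cV$, where $\overline\cV$ is the canonical extension. We have $\mathrm{gr}^1_F\overline\cV=\EE$ and $\mathrm{gr}^0_F\overline\cV=\EE^\vee$. Pass to the associated graded, and use that $\lambda_{-1}(\EE^\vee)=[\mathcal K]$ in equivariant K-theory. This gives the formula.

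A general section of a globally generated bundle of rank two on a curve has no zeros. The same holds for a trivial line bundle. In both cases $\mathcal K$ can be chosen exact.
\end{proof}

\subsection{Subschemes which do not contribute}

\begin{prop}\label{prop:vanish}
The genus $\chi_y[\Hilb^{\beta,n}(X),\Phi]$ is unchanged if we restrict to the subschemes $Z$ with the following properties.
\begin{enumerate}
\item The part of $Z$ in the singular fibres lies in a cell $Y_z$ with $z$ monomial.
\item $Z$ does not meet the smooth fibres over $B\setminus U$.
\item Every cluster over $U$ has an elliptic type $E$ with $e_E>0$.
\end{enumerate}
\end{prop}

\begin{proof}
These conditions are constructible and invariant under translation of any cluster. We remove the subschemes which violate them, one fibre or one type at a time. In each case Corollary~\ref{cor:invariance}(2) allows us to apply Lemma~\ref{lem:orbits} to $\Phi$.

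Suppose the $\sigma$-limit of $Z_b$ is not monomial. By Lemma~\ref{lem:fixed}(2), $X_b$ has type II and the stabiliser of the limit is affine. It contains the stabiliser of $Z_b$, because $\cG_b$ is commutative. So for the action of $\cG_b$ on this locus, $\cV$ is the constant variation $H^1(G_b/T_b)$. Next suppose that $Z$ meets a smooth fibre over $b\notin U$. For the action of $\cG_b$ on that locus, $\cV$ is a non-zero constant subvariation of $H^1(\cA_b)$. In both cases the contribution vanishes, since a non-zero abelian variety has $\chi_y=0$.

Finally, let $E=0$, or let $E$ be elliptic with $e_E=0$. Consider the subschemes with exactly $k\ge1$ clusters of type $E$ over $U$. Let $C$ be the space of $k$-element subsets $\{b_1,\dots,b_k\}$ of $U$. Record these $k$ clusters in the relative Hilbert scheme of thickened fibres over $C$, and record the rest of $Z$ separately. This parametrises our locus bijectively by a constructible set over $C$, on which the group scheme $\prod_i\cG_{b_i}$ acts.

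The maximal abelian quotient attached to an orbit is isogenous to $\prod_i(\cA/E)_{b_i}$. So the terms given by Lemma~\ref{lem:orbits} have the form treated in Lemma~\ref{lem:hodge}, once we order the points $b_i$ and take $\Gamma=\mathfrak S_k$. Hence they have $\chi_y=0$.
\end{proof}

\subsection{Elliptic clusters}

For $e_E>0$, let $S_E\to U$ be the quotient of $\pi^{-1}(U)$ by $E$. Write $E_x\subset X$ for the orbit given by $x\in S_E$. For a finitely supported tuple $\mathbf d=(d_E)$, let
\[
M_{\mathbf d}\subset\prod_E\Hilb^{d_E}(S_E)
\]
be the open set of tuples whose members have disjoint images in $U$. It is smooth of dimension $2|\mathbf d|$.

Taking preimages gives an injective map $M_{\mathbf d}\to\Hilb(X)$. It is bijective on tangent spaces, by the projection formula for $\pi^{-1}(U)\to S_E$. So it is an open immersion. By Lemma~\ref{lem:fixed}(1), the images of the $M_{\mathbf d}$ consist exactly of the subschemes over $U$ which satisfy condition (3). These all have $\chi(\cO_Z)=0$.

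The locus of Proposition~\ref{prop:vanish} is thus partitioned into products $Y_z\times M_{\mathbf d}$. The d-critical structure of a smooth scheme is zero. So by Lemma~\ref{lem:etale}, $\Phi$ restricts on such a product to $\Phi|_{Y_z}\boxtimes\LL^{-|\mathbf d|}$, twisted by a local system $\epsilon$ of rank one and order at most two. As $Y_z$ is contractible, $\epsilon$ comes from $M_{\mathbf d}$. There it compares the orientation on $\{z\}\times M_{\mathbf d}$ with $K_{M_{\mathbf d}}$. Proposition~\ref{prop:cell} gives
\begin{equation}\label{eq:stratum}
[Y_z\times M_{\mathbf d},\Phi]=\LL^{\Ind(z)/2}\,\LL^{-|\mathbf d|}\,[M_{\mathbf d},\epsilon].
\end{equation}
The next lemma controls $\epsilon$.

\begin{lem}\label{lem:orientation}
Let $e_E>0$, and let $Z'$ be any subscheme in $\Hilb(X)$ supported in fibres. Pull back an orientation along the rational map $\overline S_E\dashrightarrow\Hilb(X)$ given by $x\mapsto Z'\sqcup E_x$. The resulting line bundle is trivial on a general fibre of $\overline S_E\to B$.
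\end{lem}

\begin{proof}
Since $\pi$ has local sections and unipotent monodromy, the fibres of $\overline S_E$ are reduced. Some fibre is singular, because $e_E>0$. So $\overline S_E$ is simply connected \cite[Ch.~II, \S2]{FM}. Remove finitely many points to obtain a surface $S$ which is smooth over $B$ and on which the map is defined. Then $\Pic S=\Pic\overline S_E$ has no torsion. Hence it suffices to find one square root of $K^{\mathrm{vir}}|_S$ which is trivial on a general fibre.

For $\alpha,\alpha'\in K(X\times S)$ put
\[
\langle\alpha,\alpha'\rangle:=\det R\,\mathrm{pr}_{S*}(\alpha^\vee\cdot\alpha')\in\Pic S .
\]
This pairing is biadditive. It is symmetric, by Serre duality in dimension three. For the family of ideals $I$ we have $K^{\mathrm{vir}}|_S=\langle I,I\rangle$.

Let $\iota$ be the inclusion of the smooth divisor $X\times_BS$ in $X\times S$. Let $\delta\in K(X\times_BS)$ be the class of the structure sheaf of the closure of the family $E_x$. Away from finitely many fibres of $S\to B$ we have $[I]=[I_{Z'}]-\iota_*\delta$. By the localisation sequence,
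\[
[I]=[I_{Z'}]-\iota_*\delta+j_*\xi
\]
for some class $\xi$, where $j$ is the inclusion of the product of $X$ with those fibres.

Each of the three summands pairs trivially with itself. The first is constant along $S$. For the third, the normal bundle of $j$ is trivial, so $j^*j_*\xi=0$. For the second, the normal bundle of $\iota$ is the pull-back of $T_B$. So its self-pairing is the determinant of $(1-T_B)\,\eta$, where $\eta\in K(S)$ is the push-forward of $\delta^\vee\cdot\delta$. The rank of $\eta$ is $-E_x^2=0$, computed on a smooth fibre, so this determinant is trivial.

It follows that $K^{\mathrm{vir}}|_S$ is the square of
\[
\langle I_{Z'},\iota_*\delta\rangle^{-1}\otimes\langle I_{Z'}-\iota_*\delta,\ j_*\xi\rangle .
\]
On a general fibre the second factor is trivial, and the first is dual to $\det R\Gamma(\cO_{E_x})$. This too is trivial, since the curves $E_x$ are torsors under one elliptic curve.
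\end{proof}

\begin{prop}\label{prop:elliptic}
We have $\chi_y[M_{\mathbf d},\epsilon]=\prod_E\chi_y[\Hilb^{d_E}(S_E)]$ and $\chi_y[S_E]=e_E(1-y)^2$.
\end{prop}

\begin{proof}
Let $W\subset\prod_E\Sym^{d_E}U$ be the open set of tuples of disjoint divisors, and let $\rho\colon M_{\mathbf d}\to W$ be the natural proper map. A general fibre of $\rho$ is a product of fibres of the surfaces $S_E$. On each factor $K_{M_{\mathbf d}}$ is trivial, and so is the orientation, by Lemma~\ref{lem:orientation}. On a proper curve, a local system of order two is determined by its line bundle. Hence $\epsilon$ is trivial on a general fibre of $\rho$.

Local sections of $S_E\to U$ give local holomorphic sections of $\rho$ near every point of $W$. Over a small ball, $\epsilon$ is trivial on such a section and on the general fibres. So it is trivial off a proper analytic subset of the smooth preimage of the ball, and hence on the whole preimage. Thus $\epsilon$ is pulled back from $W$.

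Now apply the decomposition of G\"ottsche and Soergel \cite{GS} for the Hilbert--Chow morphism. It gives
\[
[M_{\mathbf d},\epsilon]=\sum_\nu\LL^{|\mathbf d|-k}\,\big[H_c\big(R_\nu,\epsilon\otimes\lambda_{-1}(\cV)\big)^{\Gamma_\nu}\big].
\]
Here $\nu$ runs over tuples of partitions of the $d_E$, and $k$ is the total number of parts. The group $\Gamma_\nu$ permutes equal parts belonging to the same $E$. The open set $R_\nu\subset U^k$ is where coordinates belonging to different $E$ are distinct. The same formula, with $R_\nu$ replaced by $U^k$ and $\epsilon$ by $\QQ$, computes $\prod_E[\Hilb^{d_E}(S_E)]$.

Compare the two formulas term by term using Lemma~\ref{lem:hodge}. Choose the sets $D_E$ inside $U$ and pairwise disjoint. Then $\mathcal K$ is exact outside a finite subset of $R_\nu$, so each term depends only on the equivariant data near this subset. There the two compactifications agree. Moreover, $\epsilon$ is equivariantly trivial there, because it is pulled back from $R_\nu/\Gamma_\nu$. So corresponding terms have the same $\chi_y$-genus.

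For the second claim, apply Lemma~\ref{lem:hodge} with $k=1$ and $R=U$. Then $\mathcal K$ resolves a sheaf of length $e_E$, and the remaining factor has rank $(1-y)^2$.
\end{proof}

\subsection{Proof of the main theorem and its corollary}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work up to a fixed degree in $Q$ and $q$, and choose $U$ and $\sigma$ accordingly. Propositions~\ref{prop:vanish} and~\ref{prop:elliptic}, together with \eqref{eq:stratum}, give
\[
\chi_y\,\sZ_\pi(X)=\chi_y\Big(\sum_{z\ \mathrm{monomial}}\LL^{\Ind(z)/2}Q^{[z]}q^{\chi(\cO_z)}\Big)\cdot\prod_{e_E>0}\ \sum_{d\ge0}y^{-d}\,\chi_y[\Hilb^d(S_E)]\,Q^{d[E]}.
\]
The index is additive over clusters, so the first factor is a product over the singular fibres. A fibre of type III contributes $\chi_y\sZ_b$, by Corollary~\ref{cor:III}. In type II we have $\Ind(z)=0$ and $\chi(\cO_z)=0$, by Lemma~\ref{lem:fixed}(4). So each double curve $D$ contributes $\sum_\lambda Q^{|\lambda|[D]}=\prod_m(1-Q^{m[D]})^{-1}$.

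For a smooth surface $S$ with $\chi_y[S]=\sum_jc_jy^j$, G\"ottsche's formula \cite{GS} reads
\[
\sum_{d\ge0}y^{-d}\chi_y[\Hilb^d(S)]\,t^d=\prod_{m\ge1}\prod_j(1-y^{j-1}t^m)^{-c_j}.
\]
With $\chi_y[S_E]=e_E(1-y)^2$, this is the last product in the theorem.
\end{proof}

Suppose $\pi$ has a fibre of type III, and let $E$ be an elliptic subscheme. The abelian scheme $\cA$ is isogenous to $E\times\cA/E$, and both factors degenerate at that fibre. So both of their Hodge bundles have positive degree. The degrees add up to $\deg\pi_*\omega_{X/B}=2$, and therefore $e_E=1$.

\begin{proof}[Proof of Corollary~\ref{cor:ban}]
We take the following facts from \cite{Bry}. The singular fibres of $X_{\mathrm{ban}}$ are twelve bananas. The three curves of each give the same basis of the lattice of fibre classes. For a class supported on a smooth fibre, $\|d\|$ is twice the self-intersection on that fibre.

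The local factor is computed as in \cite[Cor.~1.11]{Lei}. Put $w=-Q_\sB$. Then \eqref{eq:jacobi} is the elliptic genus of $\CC^2$, so Remark~\ref{rem:leigh} and Waelder's formula \cite[Thm.~12]{Wae} give
\[
\sZ_b/\sZ^0=\prod_{n\ge1,\ m\ge0}\ \prod_{l,i,j}\big(1-(Q_\sB Q_\sC)^np^mw^lu^iv^j\big)^{-\mathsf c(4nm-l^2,i,j)}.
\]
The exponent of $Q$ is $d=(m,m+n+l,n)$, and $\|d\|=4nm-l^2$. If $d_2<0$, then $\|d\|<-1$ and the factor is trivial. The factors with $d_3=0$ come from $\sZ^0$, because
\[
\sum_{i,j}\mathsf c(-1,i,j)u^iv^j=\frac{-q}{(1-u)(1-v)},\qquad\sum_{i,j}\mathsf c(0,i,j)u^iv^j=1+\frac{u+v}{(1-u)(1-v)}.
\]
So the twelve fibres give the first product in the corollary.

The generic fibre is the square of an elliptic curve without complex multiplication. Its N\'eron--Severi lattice has rank three and discriminant $2$, so twice its intersection form has discriminant $16$. The form $\|d\|$ has discriminant $4$. Hence the N\'eron--Severi lattice embeds with index two in the lattice of fibre classes. Since $\|d\|\equiv|d|\pmod2$, its image is the set where $|d|$ is even, and this set contains all isotropic vectors.

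On an abelian surface, the primitive isotropic classes of positive degree are the classes of elliptic subgroups. So every non-zero $d\ge0$ with $\|d\|=0$ equals $m[E]$ for exactly one pair $(m,E)$. As $e_E=1$, Theorem~\ref{thm:main} gives the second product.
\end{proof}

\end{document}
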